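\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ord}{Ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\W}{\mathbb W}\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\tH}{\widetilde H}\newcommand{\Fb}{\overline{\mathbb F}_p}

\title{Parabolic Induction in the Completed Cohomology of Definite Unitary Groups}
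\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Q_p$ be any finite extension. The known candidates for a $p$-adic Langlands correspondence for $\GL_n(K)$ come from completed cohomology, and they are expected to be compatible with parabolic induction as $n$ varies. We prove compatibilities of this kind for all $n$ and $K$. Using theta series, we construct Hecke-equivariant maps from the continuous parabolic induction of the completed cohomology of a definite unitary group of rank $n$ to the completed cohomology in rank $m>n$. For $m\geq 3n+2$ they embed all of the former cohomology in the ordinary part of the latter. For $m=n+1$, under a condition on the residual Galois representation, they show that the $p$-adic completion of an endoscopic lift of trivial weight is the parabolic induction of the $p$-adic completion of the original representation.
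\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares the $p$-adic Banach representations that occur in the completed cohomology of unitary groups of different ranks.

Let $F/F^+$ be a CM extension, let $v\mid p$ be a place of $F^+$ which splits as $w\bar w$, and put $K=F_w$. Let $V$ and $W$ be totally positive hermitian spaces over $F$ of dimensions $n$ and $m=n+k$. For a tame level $U^v$ and a large finite extension $E/\Q_p$, the completed cohomology
\[
\tH(V,U^v)=C^0\big(\U(V)(F^+)\backslash \U(V)(\A_f)/U^v,\,E\big)
\]
is an admissible unitary Banach representation of $\GL_n(K)$. Let $P\subset G=\GL_m(K)$ be the upper parabolic subgroup of type $(n,k)$, and let $\bar P$ be its opposite. In Section \ref{sec:char} we fix an algebraic Hecke character $\nu$ of $F$. If $B$ is a representation of $\GL_n(K)$ and $r$ is an $n$-dimensional representation of $G_F$, we put
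\[
B^+=(B\otimes\nu^{-k})\boxtimes\nu^n,\qquad
r^+=(r\otimes\nu^{-k})\oplus\bigoplus_{j=n}^{m-1}\nu^n\epsilon^{-j}.
\]
Here $B^+$ is a representation of $\GL_n(K)\times\GL_k(K)$, and $\epsilon$ is the cyclotomic character. We call a map \emph{Hecke-equivariant} if it respects the homomorphism of Hecke algebras underlying $r\mapsto r^+$. Parts of our results use the following hypothesis on a mod $p$ representation $\bar r$.
\begin{itemize}
\item[(H)] $F^+\neq\Q$, and $\bar r|_{G_K}$ has no one-dimensional subquotient over $\Fb$.
\end{itemize}

\begin{thm}\label{thmA}
Let $m\geq 3n+2$. For every $U^v$ there are a tame level $U'^v$, an integer $d\geq1$, and a continuous $G$-equivariant and Hecke-equivariant map
\[
\cE:\Ind_{\bar P}^G\tH(V,U^v)^+\longrightarrow\tH(W,U'^v)^{\oplus d}
\]
whose adjoint $\tH(V,U^v)^+\to\Ord_P\tH(W,U'^v)^{\oplus d}$ is a closed embedding. If $\bar r$ satisfies \textup{(H)}, then $\cE$ is itself a closed embedding on $\Ind_{\bar P}^G\tH(V,U^v)_{\bar r}^+$.
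\end{thm}

In particular, the Hecke eigenspace $\Pi(r)$ of any $r$ lifting such an $\bar r$, classical or not, satisfies
\[
\Ind_{\bar P}^G\Pi(r)^+\hookrightarrow\Pi(r^+)^{\oplus d}.
\]

When $m=n+1$, the map $r\mapsto r^+$ is the endoscopic transfer from $\U(n)\times\U(1)$. For an automorphic representation $\pi$ which is trivial at infinity, let $\widehat\pi_v$ be the completion of $\pi_v$ for the norm induced by completed cohomology.

\begin{thm}\label{thmB}
Let $m=n+1$. Let $\pi$ be an automorphic representation of $\U(V)$ which is trivial at infinity and tempered at $v$, and whose theta lift $\pi'$ to $\U(W)$ is non-zero. Then there is a continuous $G$-equivariant surjection
\[
\Ind_{\bar P}^G\widehat\pi_v^{\,+}\longrightarrow\widehat\pi'_v
\]
whose adjoint is a closed embedding. It is an isomorphism if the residual Galois representation of $\pi$ satisfies \textup{(H)}.
\end{thm}

\begin{rmk}
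If $\pi$ has cuspidal base change, one can always choose $\nu$ and $W$ so that $\pi'\neq0$ (Proposition \ref{exist}). There is no condition on $p$, on $K$, or on the ramification of $\pi_v$.
\end{rmk}

The background is the following. Emerton, Gee and Hellmann \cite{EGH} conjecture a functor $\mathfrak A$ from smooth representations of $\GL_n(K)$ to sheaves on the Emerton--Gee stack. It suggests that the functions $x_1,\dots,x_n$ on a generic component $\mathcal X(\sigma)$ are the mod $p$ Hecke operators $T_1,\dots,T_n$. This was established by Hjelle, Jaburi, Knak, Hao Lee and Wang \cite{HJKLW} and by Heejong Lee \cite{Lee}. Inverting $x_i$ makes the Galois representations reducible \cite{Lee}, and inverting $T_i$ produces parabolic inductions \cite{Her}. Behind this lies a much stronger expectation: the representation attached to a reducible parameter should contain the parabolic induction of the representations attached to its pieces. See \cite{BHHMS} for precise conjectures.

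Outside $\GL_1$ and $\GL_2(\Q_p)$, the representations in question have only global constructions \cite{CEG}. It is not known that they depend only on local data \cite{BHH}. Earlier results on definite unitary groups therefore concern Levi subgroups built from $\GL_1$ and $\GL_2(\Q_p)$, where a local correspondence is available for comparison \cite{BH,BD}. For other Levi subgroups one has to compare two global objects. The trace formula and its $p$-adic interpolations, such as \cite{Whi}, match Hecke eigenvalues but do not control norms. Smith theory \cite{TV} works modulo $p$ and needs an automorphism of order $p$. Definite groups also have no boundary cohomology to supply parabolic inductions. To our knowledge, the theorems above are the first such comparisons for definite groups in which the inducing Banach representation is not known through a local correspondence.

\subsection{Interpretation of results}
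The map $\cE$ plays the role of an Eisenstein series on an anisotropic group. It has the following consequence modulo $p$. Write $H(V,U^v)$ for the analogue of $\tH(V,U^v)$ with coefficients in $\Fb$.

\begin{cor}\label{modp}
Suppose that $\bar r$ is absolutely irreducible and satisfies \textup{(H)}, and fix $U^v$. For a suitable $\nu$ the following holds. Let $\tau$ be any irreducible subquotient of $H(V,U^v)_{\bar r}$. Then there are $W$ of dimension $n+1$ and $U'^v$ such that every irreducible subquotient of $\Ind_{\bar P}^G\tau^+$ is a subquotient of $H(W,U'^v)_{\bar r^+}$.
\end{cor}

This includes supersingular $\tau$, for which no classification is known.

We do not construct $\mathfrak A$, and we do not prove that $\widehat\pi_v$ depends only on the local Galois representation. Theorem \ref{thmB} does relate this last question in different ranks. Parabolic induction is fully faithful. So for $\pi_1,\pi_2$ as in its last assertion, lifted with the same $\nu$, we have $\widehat\pi_{1,v}\cong\widehat\pi_{2,v}$ if and only if $\widehat\pi'_{1,v}\cong\widehat\pi'_{2,v}$.

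\subsection{Outline of proof}
There are four steps.
\begin{enumerate}
\item Theta functions on definite unitary groups are values of theta constants at CM points, so they are $p$-adically bounded (Appendix \ref{app}). For a suitable CM type, the theta kernel is then a bounded measure on $\Mat_{n\times m}(K)$ (Section \ref{sec:weil}).
\item Restricting this measure to the matrices of rank $n$ gives $\cE$ (Section \ref{sec:upper}).
\item We prove that the adjoint of $\cE$ is injective. For large $m$ we factor the theta kernel and use that theta functions span all automorphic forms (Section \ref{sec:large}). For $m=n+1$ we pair with the complex conjugate kernel, whose $p$-adic size exactly cancels a volume (Section \ref{sec:lower}).
\item Herzig's change of weight theorem extends injectivity to the whole induced representation (Section \ref{sec:hecke}).
\end{enumerate}
The integrality of theta functions at CM points goes back to Mumford and Shimura. That they define measures at ordinary primes is the theme of Bannai--Kobayashi \cite{BK}. For theta lifts and inner products in Hida families, see \cite{HLS,YSL}. The use of the Godement--Jacquet functional equation in Lemma \ref{gamma} is borrowed from the construction of $p$-adic $L$-functions by the doubling method \cite{HLS,EW}. What is new here is the treatment of all levels at $v$ at once, together with the action of $\GL_m(K)$, and the injectivity statements.

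\subsection{Notation}\label{sec:not}
Let $\varpi$ be a uniformizer of $\cO_K$, let $q$ be the size of the residue field, and let $|\cdot|$ be the normalized absolute value. Fix a field isomorphism $\C\cong\C_p$. It gives an absolute value $|\cdot|_p$ on $\C$, and we view $E$ as a subfield of $\C$. We write $\A$ for the adeles of $F^+$.

Put $[V]=\U(V)(F^+)\backslash\U(V)(\A_f)$. This space is compact. Let $\cA(V)$ be the space of locally constant functions $[V]\to\C$, with the norm $\|f\|=\sup|f|_p$ and the Petersson product $(\ ,\ )$. Haar measures give rational volumes to compact open subgroups. The measure of a $U$-orbit in $[V]$ is $\vol(U)$ divided by the order of a stabilizer. So for $U$ open in a fixed compact open subgroup,
\begin{equation}\label{volume}
\Big|\int_{[V]}f\Big|_p\ll|\vol U|_p\,\|f\|\qquad(f\in\cA(V)^U).
\end{equation}

Let $\pi=\pi_v\otimes\pi^v\subset\cA(V)$ be irreducible. Each non-zero $e\in\pi^v$ gives an invariant norm $f\mapsto\|f\otimes e\|$ on $\pi_v$. These norms are equivalent, since any $e$ is a finite linear combination of translates of any other. We enlarge $E$ so that $\pi$ and its isotypic component have models over $E$, and define $\widehat\pi_v$ by completing the model of $\pi_v$. It is a closed subspace of some $\tH(V,U^v)^{\oplus d}$, hence admissible.

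Induction from $\bar P$ is unnormalized. We write $\Ind$ for continuous and $\ind$ for smooth induction. Characters of $K^\times$ are composed with the determinant when needed. Admissible Banach representations satisfy the descending chain condition on closed subrepresentations, and maps between them have closed image \cite{ST}. The functor $\Ord_P$ preserves admissibility and is right adjoint to $\Ind$ \cite{Eme}.

Hecke algebras are generated by the spherical operators at the places $u$ of $F$ which are split over $F^+$ and lie outside a sufficiently large finite set. A spherical constituent of the unnormalized induction of $(\chi_1,\dots,\chi_n)$ from the lower Borel subgroup corresponds to the geometric Frobenius eigenvalues $\chi_i(\varpi_u)q_u^{i-1}$.

\section{The Weil representation}\label{sec:weil}

\subsection{A Hecke character}\label{sec:char}
Choose a CM type $\Sigma$ of $F$ which contains every embedding $F\to\C\cong\C_p$ inducing $w$. This is possible because $w\ne\bar w$. Choose a unitary Hecke character $\mu$ of $F$ which restricts on $\A^\times$ to the quadratic character of $F/F^+$, and whose component at each $\kappa\in\Sigma$ is $z\mapsto\bar z/\sqrt{z\bar z}$. Put $\nu=\mu|\cdot|_F^{1/2}$. Its component at $\kappa$ is $\bar z$, so $\nu$ is algebraic. We assume that $E$ contains its values on the finite ideles. We also write $\mu,\nu$ for the components at $w$.

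Let $a\in F^\times$ generate a positive power of the prime $w$. After replacing $a$ by a power, the product formula gives $\nu_w(a)=\prod_{\kappa\in\Sigma}\overline{\kappa(a)}^{\,-1}$. No $\bar\kappa$ induces $w$, so this is a $p$-adic unit. Therefore
\begin{equation}\label{unitary}
|\nu(x)|_p=1\quad\text{and}\quad\overline{\nu(x)}=\nu(x)^{-1}|x|\qquad(x\in K^\times).
\end{equation}

\subsection{Basic properties}
Let $\W$ be a totally positive hermitian space of dimension $D$. A totally imaginary $\delta\in F^\times$ makes $\W$ a symplectic space over $\Q$, with the form $\tr_{F/\Q}(\delta(x,y))$. Let $\mathcal H$ be its Heisenberg group. The standard additive character and $\mu$ determine a Weil representation $\omega=\omega_\infty\otimes\omega_f$ of the adelic points of $\mathcal H\rtimes\U(\W)$. It carries the theta functional $\theta$, which is invariant under the rational points. We need three standard properties; see \cite{GR,HKS} and \cite[Appendix D]{Liu}.
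\begin{enumerate}
\item[(A)] At a split place $u$, the local factor of $\omega$ is the space $\cS(F_u^D)$ of Schwartz functions on row vectors. The Heisenberg group acts by translations and by multiplication by characters, and $\omega(g)\phi(x)=\nu_u(\det g)\phi(xg)$ for $g\in\GL_D(F_u)$.
\item[(B)] The space $\omega_\infty$ contains a Gaussian on which the unitary group at $\kappa\in\Sigma$ acts by $\det^{(-1\pm1)/2}$. The sign depends only on the sign of $\kappa(\delta)/i$, and changes with it.
\item[(C)] If $\W=\W_1\oplus\W_2$, then $\omega$ restricts to $\omega_1\boxtimes\omega_2$. The Gaussian and the theta functional are the corresponding tensor products.
\end{enumerate}
We choose $\delta$ so that the Gaussian in (B) is invariant. Inserting it at infinity, we view $\theta$ as a $\U(\W)(F^+)$-invariant functional on $\omega_f=\cS(K^D)\otimes\omega^v$.

\begin{lemma}\label{nonzero}
If $\phi\in\cS(K^D)$ is non-zero, then $\theta(\phi\otimes\Phi^v)\neq0$ for some $\Phi^v\in\omega^v$.
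\end{lemma}
\begin{proof}
Suppose not, and take $\Phi^v\neq0$. By weak approximation at $v$ and at infinity, $\W+\W\otimes\A_f^v$ is dense in $\W\otimes\A$. So $\theta$ vanishes on the whole adelic Heisenberg orbit of the product of $\phi\otimes\Phi^v$ with the Gaussian. This is impossible, since the map sending a vector of $\omega$ to its theta function on the Heisenberg group is injective.
\end{proof}

\subsection{Invariant norms}
For $\Phi\in\omega_f$ put
\[
\|\Phi\|=\sup_y|\theta(y\Phi)|_p,\qquad\|\Phi\|'=\sup_y\big|\overline{\theta(y\Phi)}\big|_p,
\]
where $y$ runs over the finite adelic points of $\mathcal H\rtimes\U(\W)$. Both are invariant under this group and satisfy the ultrametric inequality. Both are finite by Proposition \ref{finite}.

\begin{prop}\label{bounds}
Fix $\Phi^v$. For all $\phi\in\cS(K^D)$, all $\cO_K$-lattices $L\subset K^D$ and all smooth characters $\xi$ of $K^D$,
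\[
\|\phi\otimes\Phi^v\|\ll\sup|\phi|_p,\qquad\|\xi1_L\otimes\Phi^v\|'\ll|\vol L|_p .
\]
\end{prop}
\begin{proof}
Put $L_0=\cO_K^D$ and write $L=L_0g^{-1}$. By (A) we have $1_L=\nu(\det g)^{-1}\omega(g)1_{L_0}$. Also $\vol L=|\det g|^{-1}$. So \eqref{unitary} gives
\[
\|1_L\otimes\Phi^v\|=\|1_{L_0}\otimes\Phi^v\|,\qquad\|1_L\otimes\Phi^v\|'=|\vol L|_p\,\|1_{L_0}\otimes\Phi^v\|'.
\]
Translations and multiplication by $\xi$ change neither quantity. Finally, for small $L$ the function $\phi$ is a finite sum of terms $\phi(a)1_{a+L}$.
\end{proof}

\subsection{Theta lifts}\label{sec:lifts}
Now let $\W=\Hom_F(V,W)$ with $m\geq n$. The factor of $\omega$ at $v$ is $\cS(X)$, where $X=\Mat_{n\times m}(K)$, and
\begin{equation}\label{action}
\omega(h,g)\phi(x)=\nu(\det h)^{-m}\nu(\det g)^n\phi(h^{-1}xg)\qquad(h\in\GL_n(K),\ g\in G).
\end{equation}
For $\Phi\in\omega_f$ and $f\in\cA(V)$ put
\[
\theta_\Phi(h,g)=\theta(\omega(h,g)\Phi),\qquad\theta(\Phi,f)(g)=\int_{[V]}\theta_\Phi(h,g)f(h)\,dh .
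\]
The \emph{theta lift} of an irreducible $\pi\subset\cA(V)$ is the span of the functions $\theta(\Phi,f)$ with $f\in\pi$. Since $\cA(W)$ is semisimple, Howe duality \cite{GT,Min} shows that it is irreducible or zero.

We recall Rallis's inner product formula. For $f\in\pi$ define
\[
Z(s,\Phi,\Phi')f=\int_{\U(V)(\A_f)}(\omega(h,1)\Phi,\Phi')\,\Delta(h)^s\,hf\,dh,
\]
where $\Delta=\prod\Delta_u$ is the height function of the doubling method.

\begin{prop}\label{rallis}
Let $m>n$. The integral converges absolutely for $\operatorname{Re}s\gg0$, and also at $s=0$ if $m>2n$. It continues to a meromorphic $\pi$-valued function which is holomorphic at $0$. There is a constant $c\neq0$ such that
\[
(\theta(\Phi,f),\theta(\Phi',f'))=c\,(Z(0,\Phi,\Phi')f,f')\qquad\text{for all }f'\in\cA(V).
\]
\end{prop}
\begin{proof}
The space $W$ is anisotropic, so the Siegel--Weil formula holds without regularization (\cite{Weil} for $m>2n$, \cite{Ich} for $n<m\le2n$). As $V$ is anisotropic too, the Siegel Eisenstein series restricts, up to a character, to
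\[
\sum_{\gamma\in\U(V)(F^+)}(\omega(h'^{-1}\gamma h,1)\Phi,\Phi')\,\Delta(h'^{-1}\gamma h)^s .
\]
The formula says that the continuation of this sum is holomorphic at $0$, and that its value there is a fixed non-zero multiple of $\int_{[W]}\theta_\Phi(h,g)\overline{\theta_{\Phi'}(h',g)}\,dg$. Integrate against $f(h)\overline{f'(h')}$ and unfold. See also \cite[Theorem 1.2]{GQT}.
\end{proof}

\section{Upper bounds on theta lifts}\label{sec:upper}

In this section $k\geq0$ is arbitrary.

\subsection{Generators of induced representations}
For $b\in\Mat_{n\times k}(K)$ put $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and let $N$ be the group of these matrices. Let $B$ be a representation of $\GL_n(K)$ with an invariant norm, either smooth or Banach. We give the induction of $B^+$ the supremum norm. For $\varphi\in\cS(\Mat_{n\times k}(K))$ and $f\in B$, let $[\varphi,f]$ be the vector in the induction which is supported on $\bar PN$ and takes the value $\varphi(b)f$ at $n(b)$. Put $[f]=[1_{\Mat_{n\times k}(\cO_K)},f]$.

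The adjoint of a map $\cE:\Ind B^+\to\Pi$, followed by the canonical closed embedding $\Ord_P\Pi\hookrightarrow\Pi$, is $f\mapsto\cE[f]$; see \cite[Section 4]{Eme}.

\begin{lemma}\label{gens}
\begin{enumerate}
\item Each $[\varphi,f]$ is a linear combination of $G$-translates of $[f]$.
\item If $B$ is smooth, each $\Psi\in\ind B^+$ is a finite sum of $G$-translates of vectors $[f]$ with $\|f\|\leq\|\Psi\|$. If $B$ is Banach, each $\Psi\in\Ind B^+$ is a limit of such sums.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z=\diag(1_n,\varpi^{-1}1_k)$. Then
\begin{equation}\label{moves}
n(b)[\varphi,f]=[\varphi(\,\cdot+b),f],\qquad z[\varphi,f]=\nu(\varpi)^{-nk}[\varphi(\varpi^{-1}\cdot\,),f].
\end{equation}
This proves (1). For (2), cut $\bar P\backslash G$ into the orbits of the principal congruence subgroup of level $\varpi^j$, with $j$ large. The restriction of $\Psi$ to an orbit is a $\GL_m(\cO_K)$-translate of $[1_{\varpi^j\Mat_{n\times k}(\cO_K)},f]$, where $f$ is a value of $\Psi$. In the Banach case this holds up to an error which tends to $0$ with $j$. Now use \eqref{moves} and $|\nu(\varpi)|_p=1$.
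\end{proof}

\subsection{Construction of the maps}\label{sec:constr}
Let $X^\circ\subset X$ be the set of matrices of rank $n$, and put $x_0=(1_n,0)$. Consider the map
\[
\iota:\cS(X^\circ)\otimes\cA(V)\to\ind\cA(V)^+,\qquad
\iota(\phi\otimes f)(g)=\int_{\GL_n(K)}\omega(h,g)\phi(x_0)\cdot hf\,dh .
\]
If $\bar p\in\bar P$ has diagonal blocks $(a,a')$, then $x_0\bar p=ax_0$. Substituting $h\mapsto ah$ and using \eqref{action} shows that $\iota$ does land in the stated induction. The group $\GL_n(K)$ acts freely on $X^\circ$ with quotient $\bar P\backslash G$. Hence $\iota$ identifies its target with the $\GL_n(K)$-coinvariants of its source.

Fix $\Phi^v$. The map $\phi\otimes f\mapsto\theta(\phi\otimes\Phi^v,f)$ is $\GL_n(K)$-invariant. It therefore factors through a $G$-equivariant map
\[
\cE_{\Phi^v}:\ind\cA(V)^+\longrightarrow\cA(W).
\]
Its image is fixed by the stabilizer of $\Phi^v$ in $\U(W)(\A_f^v)$.

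Put $U_t=1+\varpi^t\Mat_n(\cO_K)$. We always take $t\geq t_0$, where $t_0\ge1$ is such that $\nu$ is trivial on $1+\varpi^{t_0}\cO_K$. Write $x=(x_1,x_2)$ with $x_1\in\Mat_n(K)$. Given $\varphi$ and $f$, the definition of $\iota$ shows that for large $t$
\begin{equation}\label{lift}
\iota\big(\vol(U_t)^{-1}1_{U_t}(x_1)\varphi(x_2)\otimes f\big)=[\varphi,f].
\end{equation}
Put $\phi_t=\vol(U_t)^{-1}1_{U_t\times\Mat_{n\times k}(\cO_K)}$. For this function \eqref{lift} holds as soon as $U_t$ fixes $f$. Thus
\begin{equation}\label{formula}
\cE_{\Phi^v}[f]=\theta(\phi_t\otimes\Phi^v,f)\qquad(f\in\cA(V)^{U_t}).
\end{equation}

\begin{prop}\label{bounded}
For every $U^v$, the map $\cE_{\Phi^v}$ is bounded and Hecke-equivariant on $\ind(\cA(V)^{U^v})^+$.
\end{prop}
\begin{proof}
We may assume that $U^v$ fixes $\Phi^v$. The integrand defining \eqref{formula} is then invariant under $U_tU^v$. By Proposition \ref{bounds} its norm is $\ll|\vol U_t|_p^{-1}\|f\|$. So \eqref{volume} gives $\|\cE_{\Phi^v}[f]\|\ll\|f\|$, uniformly in $t$. Boundedness follows from Lemma \ref{gens}(2).

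For the Hecke action it suffices to consider $f$ in an irreducible $\pi$. Let $u$ be a split place at which all the data are unramified. Formula \eqref{action} also holds at $u$. By \cite[Th\'eor\`eme 1]{Min}, the component at $u$ of a non-zero theta lift of $\pi$ is a constituent of $\ind\pi_u^+$. Its Frobenius eigenvalues are those of $\pi_u$ multiplied by $\nu(\varpi_u)^{-k}$, together with $\nu(\varpi_u)^nq_u^j$ for $n\leq j<m$. This is the rule $r\mapsto r^+$.
\end{proof}

So $\cE_{\Phi^v}$ extends to $\Ind\tH(V,U^v)^+$, with values in the continuous $\C_p$-valued functions on $[W]$. Composing with a continuous $E$-linear form $\ell:\C_p\to E$ gives a continuous map
\[
\cE_{\Phi^v,\ell}:\Ind\tH(V,U^v)^+\longrightarrow\tH(W,U'^v).
\]
It is still $G$-equivariant and Hecke-equivariant. The forms $\ell$ separate the points of $\C_p$, because $E$ is discretely valued.

\section{Injectivity in large rank}\label{sec:large}

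The first lemma is a case of Li's non-vanishing theorem in the stable range \cite{Li}. We include the short proof.

\begin{lemma}\label{span}
If $m\geq2n+2$, the functions $h\mapsto\theta_\Phi(h,1)$ span $\cA(V)$.
\end{lemma}
\begin{proof}
Their span is a subrepresentation. If it is proper, some irreducible $\pi\subset\cA(V)$ has zero theta lift. Let $f\in\pi$ and $\Phi$ be non-zero pure tensors. By Proposition \ref{rallis}, the Petersson norm of $\theta(\Phi,f)$ is a non-zero multiple of the absolutely convergent product
\[
\prod_u\int_{\U(V_u)}(\omega(h,1)\Phi_u,\Phi_u)(hf_u,f_u)\,dh
\]
over the finite places of $F^+$. The product outside some finite set is non-zero. So it suffices to make each remaining factor non-zero by changing $\Phi_u$.

As $m\geq2n+2$, the space $W_u$ contains a free totally isotropic subspace $Y$ of rank $n$. In the corresponding mixed model, $\omega_u=\cS(\Hom(V_u,Y))\otimes\omega_0$. The group $\U(V_u)$ acts by composition on the first factor and smoothly on the second. Take $\Phi_u=1_{yJ}\otimes\Phi_0$, where $y$ is an isomorphism, $\Phi_0\ne0$, and $J\subset\GL(V_u)$ is a small compact open subgroup. The integrand is then a positive constant on $J\cap\U(V_u)$ and zero elsewhere.
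\end{proof}

\begin{prop}\label{inj}
Let $m\geq3n+2$ and $f\in\tH(V,U^v)$. If $\cE_{\Phi^v}[f]=0$ for all $\Phi^v$, then $f=0$.
\end{prop}
\begin{proof}
Write $W=W_1\oplus W_2$ with $\dim W_1=n$ and $\dim W_2=k\geq2n+2$. We may assume that the basis at $w$ is adapted to this decomposition.

Apply Section \ref{sec:constr} to the pair $(V,W_1)$. For each $\Phi_1^v$ we get a functional
\[
\lambda(f')=\int_{[V]}\theta_{\vol(U_t)^{-1}1_{U_t}\otimes\Phi_1^v}(h,1)\,f'(h)\,dh\qquad(f'\in\cA(V)^{U_t}).
\]
It does not depend on $t$, and it is bounded at each tame level. So it extends to the continuous $\C_p$-valued functions of any tame level. By (C) and \eqref{lift},
\[
\cE_{\Phi_1^v\otimes\Phi_2^v}[\varphi,f](1)=\lambda\big(\theta_{\varphi\otimes\Phi_2^v}(\,\cdot\,,1)\cdot f\big).
\]
This holds for locally constant $f$, and then for our $f$ by continuity. The left side vanishes by Lemma \ref{gens}(1). Lemma \ref{span}, applied to $W_2$, now gives $\lambda(f'f)=0$ for all $f'\in\cA(V)$. By continuity the same holds for every continuous $f'$ of some tame level. All this is true for every $\Phi_1^v$.

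Suppose that $f(h_0)\neq0$. Choose $t$ so that $f$ has no zero on $h_0U_tU^v$. By Lemma \ref{nonzero}, we can choose $\Phi_1^v$ so that the theta function defining $\lambda$ at level $t$ is non-zero at $h_0$. Shrink $U^v$ so that it fixes $\Phi_1^v$, and let $Y\subset[V]$ be the orbit $h_0U_tU^v$. That theta function is constant on $Y$, so $\lambda(1_Y)\neq0$. Taking $f'=1_Y/f$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, first assertion]
The kernels of the adjoints of the maps $\cE_{\Phi^v,\ell}$ are closed subrepresentations of $\tH(V,U^v)$. Their intersection is zero by Proposition \ref{inj}. By the descending chain condition, finitely many of them already have zero intersection. Let $\cE$ be the product of these finitely many maps. Its adjoint is an injective map of admissible representations, hence a closed embedding.
\end{proof}

\section{Lower bounds in rank $n+1$}\label{sec:lower}

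In this section $m=n+1$, and $\pi\subset\cA(V)$ is irreducible with $\pi_v$ tempered.

\subsection{A local integral}
Let $Z_v(s,\phi,\phi')$ be the factor at $v$ of the integral in Proposition \ref{rallis}. On the Cartan double coset of $\diag(a_1,\dots,a_n)$ we have $\Delta_v\asymp\prod_i\min(|a_i|,|a_i|^{-1})$. The matrix coefficients of $\omega$ are $\ll\Delta_v^{m/2}$ there. A tempered coefficient, multiplied by the volume of the double coset, is $\ll\Delta_v^{-(n-1)/2-\varepsilon}$. So $Z_v$ converges absolutely and is holomorphic near $s=0$.

Let $\psi$ be a character of $K$ of conductor $\cO_K$, and put
\[
\phi'_t(x)=\psi(-\tr x_1)\,1_{\varpi^{-t}\Mat_{n\times m}(\cO_K)}(x).
\]

\begin{lemma}\label{gamma}
There is $\gamma\neq0$ such that $Z_v(0,\phi_t,\phi_t')f=\gamma f$ for all $t\geq t_0$ and all $f\in\pi_v^{U_t}$.
\end{lemma}
\begin{proof}
If $x$ is in the support of $\phi_t$, then $\overline{\phi_t'(hx)}=\psi(\tr h)1_{\varpi^{-t}\Mat_n(\cO_K)}(h)$. A change of variables in \eqref{action} therefore gives
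\[
(\omega(h,1)\phi_t,\phi_t')=\mu(\det h)^{-m}\,|\det h|^{m/2}\,\widehat\alpha(h),
\]
where $\widehat\alpha$ is the Fourier transform of $\alpha=\vol(U_t)^{-1}1_{U_t}$. Since $m/2=1+(n-1)/2$, our integral is the Godement--Jacquet integral of $\widehat\alpha$ for $\pi_v\mu^{-m}$ at the point $1$. The operator defined by $\alpha$ fixes $f$. So the functional equation \cite[Theorem 3.3]{GJ} gives the stated identity, with
\[
\gamma=\varepsilon(0,\pi_v^\vee\mu^m,\psi)\,\frac{L(1,\pi_v\mu^{-m})}{L(0,\pi_v^\vee\mu^m)} .
\]

Suppose that $\gamma=0$, so that the denominator has a pole. The representation $\pi_v$ is a product of unitary discrete series, and one of them must then be the character $\mu^m$ of $\GL_1(K)$. So $\pi_v$ is the unnormalized induction of some $\rho\boxtimes\xi$ from the lower parabolic subgroup of type $(n-1,1)$, where
\[
\xi=\mu^m|\cdot|^{(n-1)/2}=\nu^m|\cdot|^{-1}.
\]
The computation \eqref{moves}, carried out in this induction, gives for $f\in\rho$
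\[
[f]=\xi(\varpi)\sum_{b\in(\cO_K/\varpi)^{n-1}}n(b)z[f].
\]
But $\pi_v$ has an invariant norm, and $|\xi(\varpi)|_p=|q|_p<1$. This forces $[f]=0$ for all $f$, which is absurd.
\end{proof}

\subsection{The inequality}
\begin{prop}\label{lower}
Suppose that the theta lift $\pi'$ is non-zero. There are $\Phi^v$ and a non-zero $e\in\pi^v$ such that
\[
\|f\otimes e\|\ll\|\cE_{\Phi^v}[f\otimes e]\|\qquad\text{for all }f\in\pi_v .
\]
\end{prop}
\begin{proof}
Choose $\phi,\Phi^v,f_0,e$ with $\theta(\phi\otimes\Phi^v,f_0\otimes e)\neq0$. Let $Z^v(s)$ be the part away from $v$ of the integral in Proposition \ref{rallis}, formed with $\Phi^v$ in both arguments. Then $Z=Z_v\otimes Z^v$. The global integral is holomorphic at $0$, and $Z_v(0,\phi_t,\phi'_t)f_0\ne0$ for large $t$. Hence $Z^v(s)e$ is holomorphic at $0$. Call its value $e'$. It is non-zero, because the Petersson norm of $\theta(\phi\otimes\Phi^v,f_0\otimes e)$ is non-zero.

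Choose $U^v$ fixing $\Phi^v$, $e$ and $e'$. Let $f\in\pi_v^{U_t}$ and $h_0\in[V]$. Apply Proposition \ref{rallis} to $\phi_t\otimes\Phi^v$ and $\phi_t'\otimes\Phi^v$, taking for $f'$ the characteristic function of the orbit $h_0U_tU^v$. Note that $U_t$ fixes $\phi'_t$. After cancelling the measure of the orbit, Lemma \ref{gamma} and \eqref{formula} give
\begin{equation}\label{inverse}
c\gamma\,(f\otimes e')(h_0)=\int_{[W]}\cE_{\Phi^v}[f\otimes e](g)\ \overline{\theta_{\phi_t'\otimes\Phi^v}(h_0,g)}\,dg .
\end{equation}

Both $\phi_t$ and $\phi'_t$ are fixed by the group
\[
J_t=\left\{\begin{pmatrix}a&b\\b'&a'\end{pmatrix}\in\GL_m(\cO_K):\ a\in U_t,\ \ b'\equiv0\bmod\varpi^t,\ \ a'\equiv1\bmod\varpi^{t_0}\right\}.
\]
So the integrand in \eqref{inverse} is invariant under $J_t$ and under a tame level independent of $t$. The volume of $J_t$ is a constant times $q^{-t(n^2+n)}=q^{-tnm}$. The lattice $\varpi^{-t}\Mat_{n\times m}(\cO_K)$ has volume $q^{tnm}$. By \eqref{volume} and the second bound of Proposition \ref{bounds},
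\[
|(f\otimes e')(h_0)|_p\ll|q^{-tnm}|_p\,|q^{tnm}|_p\,\|\cE_{\Phi^v}[f\otimes e]\|=\|\cE_{\Phi^v}[f\otimes e]\|.
\]
The constant does not depend on $t$, $f$ or $h_0$. Finally, $e$ and $e'$ define equivalent norms on $\pi_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, first assertion]
The representation $\ind\pi_v^+$ is the normalized induction of the tempered representation $\pi_v\mu^{-1}\boxtimes\mu^n$, so it is irreducible. With $\Phi^v$ and $e$ as above, $\cE_{\Phi^v}$ restricts to a non-zero map
\[
\ind(\pi_v\otimes e)^+\to\pi'=\pi'_v\otimes\pi'^{\,v}.
\]
It thus has the form $\Psi\mapsto j(\Psi)\otimes e''$, where $j:\ind\pi_v^+\to\pi'_v$ is an isomorphism. After rescaling, $j$ respects the models over $E$. It is bounded by Proposition \ref{bounded}. Its completion has dense image, so it is surjective by admissibility. The adjoint is a closed embedding by Proposition \ref{lower}.
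\end{proof}

\subsection{Existence of lifts}
\begin{prop}\label{exist}
Suppose that $\pi$ has cuspidal base change. Let $v_0$ be an inert place at which $V$ and $\pi$ are unramified, and suppose that $\mu^{n+1}$ is ramified at $v_0$. Then $\pi$ has a non-zero theta lift to some totally positive $W$ of dimension $n+1$.
\end{prop}

The condition on $\mu$ can always be met. It suffices to multiply $\mu$ by $x\mapsto\xi(x/\bar x)$, where $\xi$ is a finite order automorphic character of $\U(1)$ which is sufficiently ramified at $v_0$.

\begin{proof}
By \cite[Theorem 1.3]{GQT}, in the case $m=n+1$, the lift is non-zero if all the local lifts are non-zero and the twisted standard $L$-function is holomorphic and non-zero at $1$. Holomorphy follows from the local condition \cite[Theorem 1.2(ii)]{GQT}. Non-vanishing follows from \cite{JS}, since local $L$-factors have no zeros.

The local lifts are non-zero at infinity by (B), and at split places by \cite{Min}. At a non-split finite place there are two hermitian spaces of dimension $n+1$. The lift to at least one of them is non-zero \cite{SZ}, and at almost all places we can take the unramified one. The lifts to both are non-zero if the local parameter does not contain the splitting character \cite[Section 4]{GI}. This is the case at $v_0$. So we choose the local spaces away from $v_0$ first, and then choose the one at $v_0$ so that the product formula holds.
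\end{proof}

\section{Comparison with mod $p$ Hecke operators}\label{sec:hecke}

It remains to pass from the adjoint of $\cE$ to $\cE$ itself. Here $k\geq1$ and $F^+\neq\Q$. The Hecke algebra of a Serre weight $\sigma$ of $\GL_m(\cO_K)$ is $\Fb[T_1,\dots,T_{m-1},T_m^{\pm1}]$, where $T_j$ belongs to the parabolic subgroup of type $(j,m-j)$. We call $\sigma$ \emph{$P$-regular} if its highest weight is not orthogonal to the $n$-th simple coroot. We use the following results of Herzig \cite{Her}, in which $B$ is an admissible $\Fb$-representation of $\GL_n(K)$.
\begin{enumerate}
\item[(a)] Let $\sigma\subset\ind B^+$ be a Hecke eigenvector. Let $\sigma'$ be the $P$-regular weight with the same coinvariants under the unipotent radical of $\bar P$. Then Frobenius reciprocity gives an eigenvector $\sigma'\subset\ind B^+$ with the same eigenvalues. These eigenvalues factor through the Hecke algebra of the Levi subgroup. Since $\GL_k(K)$ acts on $B^+$ by a character, we have $T_j\neq0$ for $j\geq n$.
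\item[(b)] A $P$-regular eigenvector in $\ind B^+$ generates $\ind B_1^+$ for some non-zero $B_1\subset B$ \cite[Theorem 3.1]{Her}.
\item[(c)] If an eigenvector $\sigma$ has $T_n\neq0$ and $T_{n-1}=0$, then the representation it generates contains an eigenvector of weight $\sigma'$. This is the change of weight theorem \cite[Corollary 6.11]{Her}.
\end{enumerate}

The next lemma is standard; compare \cite[Section 4]{EGHz}.

\begin{lemma}\label{galois}
Suppose that $H(W,U'^v)_{\bar s}$ contains a Hecke eigenvector of weight $\sigma$ with $T_j\neq0$ for all $j\geq n-1$, where $n\ge2$. Then $\bar s|_{G_K}$ has at least $k+1$ one-dimensional Jordan--H\"older factors.
\end{lemma}
\begin{proof}
We may shrink $U'^v$ and enlarge $E$. The weight $\sigma$ is a quotient of the reduction of a Weyl lattice $L$ in an algebraic representation of $\operatorname{Res}_{K/\Q_p}\GL_m$. The $T_j$ are induced by the spherical operators on forms of weight $L$, rescaled by the value of the extreme weight so as to be integral. By the Deligne--Serre lemma, there is an automorphic representation of weight $L$ which is unramified at $v$, lifts $\bar s$, and has unit eigenvalues for these operators when $j\geq n-1$.

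By base change \cite[Corollaire 5.3]{Lab} and local-global compatibility \cite{Car}, its Galois representation is crystalline at $w$ with regular Hodge--Tate weights. The unit condition says that the Newton and Hodge polygons meet at each $j\geq n-1$. By weak admissibility, the restriction to $G_K$ has a flag of subrepresentations of dimensions $n-1,n,\dots,m$.
\end{proof}

\begin{prop}\label{whole}
Let $\bar r$ satisfy \textup{(H)}, and let $B$ be an admissible unitary Banach representation of $\GL_n(K)$. If a continuous $G$-map $\cE:\Ind B^+\to\tH(W,U'^v)_{\bar r^+}^{\oplus d}$ has injective adjoint, then it is a closed embedding.
\end{prop}
\begin{proof}
The adjoint is a closed embedding. So $\Lambda=\{f\in B:\|\cE[f]\|\leq1\}$ is a bounded open $\GL_n(K)$-stable lattice. By Lemma \ref{gens}(2), $\cE$ maps $\Ind\Lambda^+$ into the unit ball. Put $\bar\Lambda=\Lambda\otimes_{\cO_E}\Fb$. We obtain a map
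\[
\bar\cE:\ind\bar\Lambda^+\longrightarrow H(W,U'^v)_{\bar r^+}^{\oplus d},
\]
and it suffices to show that it is injective. By the definition of $\Lambda$, the map $f\mapsto\bar\cE[f]$ is injective on $\bar\Lambda$. By (b), the kernel of $\bar\cE$ therefore contains no $P$-regular eigenvector.

Suppose that the kernel is non-zero. It is admissible, so it contains an eigenvector $\sigma$. The eigenvector $\sigma'$ of (a) is not in the kernel. So the eigenvalues of $\sigma$ occur in $H(W,U'^v)_{\bar r^+}$ in weight $\sigma'$. By (H) we have $n\geq2$, and $\bar r^+|_{G_K}$ has exactly $k$ one-dimensional factors. Hence $T_{n-1}=0$, by (a) and Lemma \ref{galois}. Now (c) produces a $P$-regular eigenvector in the kernel, a contradiction.
\end{proof}

Our maps are Hecke-equivariant, so Proposition \ref{whole} applies to $B=\tH(V,U^v)_{\bar r}$ and to $B=\widehat\pi_v$. This completes the proofs of Theorems \ref{thmA} and \ref{thmB}.

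\begin{proof}[Proof of Corollary \ref{modp}]
Choose an inert place $v_0$ at which $V$ is unramified and $U^v$ is hyperspecial, and choose $\mu$ as in Proposition \ref{exist}. Any two bounded open invariant lattices in a Banach representation are commensurable, so their reductions have the same irreducible subquotients.

The representation $\tau$ is a quotient of the subrepresentation generated by one vector of $H(V,U^v)_{\bar r}$. Lift this vector to a locally constant function in $\tH(V,U^v)_{\bar r}$, enlarging $E$ if needed. The lift lies in a finite sum of irreducible $\pi_i\subset\cA(V)$, all with residual representation $\bar r$. The closed subrepresentation that it generates is a subquotient of a finite sum of copies of the $\widehat\pi_{i,v}$. So $\tau$ is a subquotient of the reduction of some $\widehat\pi_{i,v}$.

As $\bar r$ is irreducible, $\pi_i$ has cuspidal base change, and it is tempered at $v$ \cite{Lab,Car}. Proposition \ref{exist} provides $W$. Theorem \ref{thmB} then embeds $\Ind\widehat\pi_{i,v}^{\,+}$ in a finite sum of copies of $\tH(W,U'^v)_{\bar r^+}$. Reducing modulo $p$ gives the result.
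\end{proof}

\appendix
\section{Theta constants at CM points}\label{app}

For $Z$ in the Siegel upper half space of degree $g$ and $a,b\in\Q^g$, put
\[
\vartheta_{a,b}(Z)=\sum_{x\in a+\Z^g}\exp(\pi i\,{}^txZx+2\pi i\,{}^txb).
\]

\begin{lemma}\label{constants}
If $A_Z=\C^g/(Z\Z^g+\Z^g)$ has complex multiplication, then $|\vartheta_{a,b}(Z)|_p$ is bounded independently of $a$ and $b$.
\end{lemma}
\begin{proof}
The principally polarized variety $A_Z$ is defined over $\overline\Q$ and has potentially good reduction. Choose a generator of the top-degree differentials on a smooth model at $p$. Comparing it with the standard analytic differential gives a period $\Omega\in\C^\times$.

Let $\beta$ be a Siegel modular form of level one and weight $l$ whose Fourier coefficients are algebraic integers in a number field. By the $q$-expansion principle \cite[Chapter V, Proposition 1.8]{FC}, it is an integral section of the $l$-th power of the Hodge line bundle. Hence $|\beta(Z)|_p\leq|\Omega|_p^l$.

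Let $M$ be an even positive integer and put $l=4M^2$. For $a,b\in M^{-1}\Z^g$, the function $\vartheta_{a,b}^{2l}$ depends only on $(a,b)$ modulo $\Z^{2g}$. By the transformation formula \cite[Chapter V, \S1]{Igu}, the weight $l$ action of $\operatorname{Sp}_{2g}(\Z)$ permutes this finite family of functions. Their $j$-th elementary symmetric function is thus a form of the above kind, of weight $jl$. Its value at $Z$ has absolute value at most $|\Omega|_p^{jl}$. It follows that each root satisfies $|\vartheta_{a,b}(Z)^{2l}|_p\leq|\Omega|_p^l$. So $|\vartheta_{a,b}(Z)|_p\leq|\Omega|_p^{1/2}$, whatever $M$ is.
\end{proof}

\begin{prop}\label{finite}
For every $\Phi\in\omega_f$, both $\|\Phi\|$ and $\|\Phi\|'$ are finite.
\end{prop}
\begin{proof}
The quotient of $[\W]$ by the stabilizer of $\Phi$ is finite. The group $\U(\W)(F^+)$ fixes $\theta$ and normalizes $\mathcal H$. So it suffices to bound $\theta$ and $\bar\theta$ on the finite adelic Heisenberg orbit of each vector.

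Choose a symplectic basis of $\W$ over $\Q$. In the corresponding Schr\"odinger model, $\theta$ is summation over $\Q^g$, and the Gaussian is $\exp(\pi i\,{}^txZx)$ for some $Z$. The space $\omega_f$ is spanned by the Heisenberg orbit of $1_{\widehat\Z^g}$, so only this orbit matters. On it, the values of $\theta$ are roots of unity times the numbers $\vartheta_{a,b}(Z)$. Their complex conjugates are roots of unity times the numbers $\vartheta_{a,-b}(-\bar Z)$.

The group $\U(\W)(F^+)\subset\operatorname{Sp}_{2g}(\Q)$ fixes the Gaussian, so it fixes $Z$ and acts on $A_Z$ by quasi-isogenies. In an orthogonal basis of $\W$, its diagonal elements span the algebra $F^D$, which has dimension $2g$ over $\Q$. Thus $A_Z$ has complex multiplication, and so does its complex conjugate $A_{-\bar Z}$. Now apply Lemma \ref{constants}.
\end{proof}

\begin{thebibliography}{BHHMS}
\bibitem[BK]{BK} K. Bannai, S. Kobayashi, \emph{Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers}, Duke Math. J. 153 (2010).
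\bibitem[BD]{BD} C. Breuil, Y. Ding, \emph{Higher $\mathcal L$-invariants for $\GL_3(\Q_p)$ and local-global compatibility}, Camb. J. Math. 8 (2020).
\bibitem[BH]{BH} C. Breuil, F. Herzig, \emph{Ordinary representations of $G(\Q_p)$ and fundamental algebraic representations}, Duke Math. J. 164 (2015).
\bibitem[BHH+]{BHH} C. Breuil, F. Herzig, Y. Hu, K. Koziol, S. Morra, B. Schraen, S. W. Shin, \emph{To be or not to be local}, arXiv:2606.28818.
\bibitem[BHHMS]{BHHMS} C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, arXiv:2102.06188.
\bibitem[Car]{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012); \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem[CEG+]{CEG} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\=unas, S. W. Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. 4 (2016).
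\bibitem[EW]{EW} E. Eischen, X. Wan, \emph{$p$-adic Eisenstein series and $L$-functions of certain cusp forms on definite unitary groups}, arXiv:1404.7153.
\bibitem[Eme]{Eme} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I}, Ast\'erisque 331 (2010).
\bibitem[EGH13]{EGHz} M. Emerton, T. Gee, F. Herzig, \emph{Weight cycling and Serre-type conjectures for unitary groups}, Duke Math. J. 162 (2013).
\bibitem[EGH22]{EGH} M. Emerton, T. Gee, E. Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[GI]{GI} W. T. Gan, A. Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}, Invent. Math. 206 (2016).
\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu, S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
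\bibitem[GT]{GT} W. T. Gan, S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
\bibitem[GR]{GR} S. Gelbart, J. Rogawski, \emph{$L$-functions and Fourier--Jacobi coefficients for the unitary group $\U(3)$}, Invent. Math. 105 (1991).
\bibitem[GJ]{GJ} R. Godement, H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.
\bibitem[HKS]{HKS} M. Harris, S. Kudla, W. J. Sweet, \emph{Theta dichotomy for unitary groups}, J. Amer. Math. Soc. 9 (1996).
\bibitem[HLS]{HLS} M. Harris, J.-S. Li, C. Skinner, \emph{The Rallis inner product formula and $p$-adic $L$-functions}, in Automorphic representations, $L$-functions and applications, de Gruyter, 2005.
\bibitem[Her]{Her} F. Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\GL_n$}, Invent. Math. 186 (2011).
\bibitem[HJKLW]{HJKLW} E. O. Hjelle, L. Jaburi, R. Knak, Hao Lee, S. Wang, \emph{Functions on irreducible components of the Emerton--Gee stack}, arXiv:2306.00141.
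\bibitem[Ich]{Ich} A. Ichino, \emph{On the Siegel--Weil formula for unitary groups}, Math. Z. 255 (2007).
\bibitem[Igu]{Igu} J. Igusa, \emph{Theta functions}, Springer, 1972.
\bibitem[JS]{JS} H. Jacquet, J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976).
\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press, 2011.
\bibitem[LeeH]{Lee} Heejong Lee, \emph{Spectral mod $p$ Satake isomorphism for $\GL_n$}, arXiv:2402.14011.
\bibitem[LeeY]{YSL} Yu-Sheng Lee, \emph{Hida family of theta lift from $\U(1)$ to definite $\U(2)$}, arXiv:2406.12351.
\bibitem[Li]{Li} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. 428 (1992).
\bibitem[Liu]{Liu} Y. Liu, \emph{Fourier--Jacobi cycles and arithmetic relative trace formula}, Camb. J. Math. 9 (2021).
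\bibitem[M\'in]{Min} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem[ST]{ST} P. Schneider, J. Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. 127 (2002).
\bibitem[SZ]{SZ} B. Sun, C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).
\bibitem[TV]{TV} D. Treumann, A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).
\bibitem[Wei]{Weil} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965).
\bibitem[Whi]{Whi} P.-J. White, \emph{$p$-adic Langlands functoriality for the definite unitary group}, arXiv:1206.2193.
\end{thebibliography}

\end{document}
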